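# The Poisson law for return times needs no rate of mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydn and Psiloyenis proved a Poisson approximation for return times of φ-mixing measures, which gives a Poisson limit when φ is summable. We prove the Poisson limit at almost every point for every α-mixing process whose one-symbol distribution has finite entropy, with no assumption on the mixing rate. Without the entropy assumption, the condition ∑ α(k)/k < ∞ is sufficient, and it is necessary among slowly varying rates. We also strengthen the error bound of Haydn and Psiloyenis.

## 1. Introduction

### Notation

Let $\mathcal A$ be a finite or countable alphabet, $T$ the shift on $\Omega=\mathcal A^{\mathbb Z}$, and $\mu$ an invariant probability measure. Put $X_i(x)=x_i$ and $\mathcal F_I=\sigma(X_i:i\in I)$. We assume that $X_0$ is not almost surely constant. A dynamical system with a generating partition reduces to this setting by coding.

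Define
$$\alpha(g)=\sup\{|\mu(B\cap C)-\mu(B)\mu(C)|:\ B\in\mathcal F_{(-\infty,0)},\ C\in\mathcal F_{[g,\infty)}\}.$$
Dividing by $\mu(B)$ or by $\mu(C)$ inside the supremum defines $\phi_L(g)$ or $\phi_R(g)$, respectively. The coefficient $\beta(g)$ is the total variation distance between the joint law of $((X_i)_{i<0},(X_i)_{i\ge g})$ and the product of its marginals. Each kind of mixing means that its coefficient tends to zero. Either form of φ-mixing implies β-mixing, which implies α-mixing.

For $A\in\mathcal F_{[0,n)}$ with $p=\mu(A)>0$, a *visit at time $j$* means $T^jx\in A$. Put
$$\mu_A=\mu(\cdot\mid A),\qquad \tau_A(x)=\min\{j\ge1:T^jx\in A\},\qquad W_m=\sum_{j=1}^m1_A\circ T^j .$$
Let $A_n=A_n(x)$ be the cylinder $[x_0\dots x_{n-1}]$ and let $p_n=\mu(A_n)$. We say that *the Poisson law holds at $x$* if, for $A=A_n$, the finite-dimensional distributions of $(W_{\lfloor t/p_n\rfloor})_{t\ge0}$ converge to those of a rate-one Poisson process, both under $\mu$ and under $\mu_{A_n}$.

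### Previous results

The main theorem of Haydn and Psiloyenis [HP] concerns φ-mixing measures. It bounds the error in the Poisson approximation of the distribution function of $W_m$, where $t=mp$, by
$$C\,t(t\vee1)\,|\log p|\ \inf_\Delta\Big(\Delta p+\sum_j\delta_A(j)+\frac{\phi(\Delta-n)}p\Big).\tag{1}$$
The sum is an upper bound for $\mu_A(\tau_A\le\Delta)$. They deduce a Poisson limit at non-periodic points when φ is summable. For α-mixing measures, Haydn and Yang [HY, Theorem 4] obtained the bound
$$C(t+\log m)\inf_\Delta\Big(\Delta p+\mu_A(\tau_A\le\Delta)+\frac{\alpha(\Delta-n)}p\Big).\tag{2}$$
Both papers print the mixing coefficient with argument $\Delta$. We have subtracted the length $n$ of the target from the gap, as is done in [GHV].

Sharp bounds for single words under φ-mixing are in [AV]. Compound Poisson extensions are in [GHV] for summable φ and in [HPa] for polynomially decaying φ.

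With no assumption on the rate, Abadi and Saussol [AS1] proved that α-mixing makes $\lambda(A_n)p_n\tau_{A_n}$ asymptotically exponential. Here $\lambda(A_n)$ is a clustering factor that their theorem allows to oscillate or to tend to zero. The Poisson law requires $\lambda(A_n)\to1$. In [AS2] they proved this almost everywhere when α decays polynomially. To my knowledge, that is the weakest previously known condition on α. Some mixing hypothesis is needed, since the law can fail even for processes isomorphic to a Bernoulli shift [DL].

### New results

**Theorem A.** *Let $\mu$ be α-mixing. The Poisson law holds at almost every point under any one of the following conditions:*

1. *$H(X_0)<\infty$, for example when the alphabet is finite;*
2. *$\sum_k\alpha(k)/k<\infty$;*
3. *$\mu$ is β-mixing.*

Cases 1 and 3 assume no rate. In particular, $\lambda(A_n(x))\to1$ almost everywhere for every α-mixing process on a finite alphabet. The next theorem shows that the entropy hypothesis in case 1 cannot be dropped, and that case 2 is sharp.

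**Theorem B.** *Let $a:\mathbb N_0\to(0,1]$ decrease to zero, with $a(2k)/a(k)\to1$ and $\sum_k a(k)/k=\infty$. There is a stationary process on a countable alphabet with $\alpha(k)\le a(k)$ for all $k$ such that, for almost every $x$ and every $t>0$,*
$$\mu\big(\tau_{A_n(x)}\le t/\mu(A_n(x))\big)\longrightarrow0 .$$

Thus $\alpha(k)=O((\log k)^{-1-\delta})$ with $\delta>0$ always suffices, while $\alpha(k)=O(1/\log k)$ does not.

**Theorem C.** *Let $A\in\mathcal F_{[0,n)}$ have measure $p>0$. For integers $g\ge0$ and $s\ge1$, put $\Delta=n+g+s-1$ and*
$$\varepsilon=\Delta p+\mu_A(\tau_A\le\Delta)+\min\Big\{\phi_L(g),\ \phi_R(g),\ \frac{\alpha(g)}{sp}\Big\}.$$
*Then, for every $m\ge1$ and $t=mp$,*
$$d_{TV}\big(W_m,\mathrm{Poisson}(t)\big)\le6\min(t,\sqrt t)\,\varepsilon .$$

Taking $s=1$ removes from (1) the logarithm and the division of φ by $p$, and replaces $t^2$ by $\sqrt t$. Compared with (2), the logarithm disappears and the mixing term gains a factor $1/s$.

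**Corollary D.** *If $\phi_L\to0$ or $\phi_R\to0$, at any rate, the Poisson law holds at every $x$ such that $(x_i)_{i\ge0}$ is not periodic and all $p_n$ are positive.*

Theorems A and B are the main contributions. The proof of Theorem C combines blocking, as in [AS1], with the comparison of hitting and return laws used in [HSV].

The proof of Theorem A draws on two earlier ideas. The first is that α-mixing yields Hilbert-space covariance bounds through Grothendieck's theorem; see [DP], and see [Br] for the related "ρ-mixing except on small sets". The second, from [DL], is that positive entropy makes the occurrences of a word behave like a thinning of the occurrences of a shorter word.

## 2. The error bound and a criterion

Decomposing according to the last visit in $[1,s]$ gives
$$\mu(\tau_A\le s)=p\sum_{j=0}^{s-1}\mu_A(\tau_A>j).\tag{3}$$
Also, $\mu(A\cap\{\tau_A=j\})$ is the probability of visits at $0$ and $j$ with none between. Hence the law of $\tau_A$ under $\mu_A$ is unchanged by time reversal.

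**Lemma 1.** *In the setting of Theorem C, let $\mathbf W=(W_{m_1},\dots,W_{m_d})$ and $E\subset\mathbb N_0^d$. Then*
$$|\mu_A(\mathbf W\in E)-\mu(\mathbf W\in E)|\le d\Delta p+\mu_A(\tau_A\le\Delta)+\min\{\phi_L(g),\alpha(g)/(sp)\}.$$

*Proof.* Let $D=A\cap\{\tau_A>\Delta,\ \mathbf W\in E\}$. The sets $T^iD$, $0\le i<s$, are disjoint. Let $\mathbf Z_i$ be the vector whose $r$th entry counts the visits in $(n+g,m_r-i]$. A point of $T^iD$ has a visit at $-i$ and none in $(-i,n+g]$, so it satisfies $\mathbf Z_i\in E$. Therefore $T^iD\subset B\cap C$, where
$$B=\bigcup_{0\le i<s}T^iA\in\mathcal F_{(-\infty,n)},\qquad C=\bigcup_{0\le i<s}\{\mathbf Z_i\in E\}\in\mathcal F_{[n+g,\infty)}.$$
Since $\mu(B)\le sp$,
$$s\mu(D)\le sp\,\mu(C)+\min\{sp\,\phi_L(g),\alpha(g)\}.$$
All the $\mathbf Z_i$ equal $\mathbf W$ unless there is a visit in $[1,n+g]$ or in some $(m_r-s+1,m_r]$. Thus $\mu(C)\le\mu(\mathbf W\in E)+d\Delta p$. Dividing by $sp$ gives one inequality. Replacing $E$ by its complement gives the other. ∎

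*Proof of Theorem C.* Time reversal exchanges $\phi_L$ and $\phi_R$ and preserves all other quantities in the statement. We may therefore omit $\phi_R$ from the minimum. The distance is always at most $\min(1,t)$, and $\varepsilon\ge p$, so we may assume $p\le1/2$.

Let $N_j$ be $\mathrm{Binomial}(j,p)$, independent of the process, and put $b_j=\max_yP(N_j=y)$. For $|\theta|\le\pi$ we have $|1-p+pe^{i\theta}|\le e^{-p\theta^2/\pi^2}$. Fourier inversion then gives $b_j\le\min(1,(jp)^{-1/2})$.

Fix $E\subset\mathbb N_0$ and put
$$f_k(y)=P(y+1+N_{m-k-1}\in E)-P(y+N_{m-k-1}\in E).$$
Unimodality of the binomial law gives $|f_k|\le b_{m-k-1}$. Since $W_{k+1}$ has the law of $1_A+W_k$,
$$P(W_{k+1}+N_{m-k-1}\in E)-P(W_k+N_{m-k}\in E)=p\Big(\int f_k(W_k)\,d\mu_A-\int f_k(W_k)\,d\mu\Big).$$
By Lemma 1, this has modulus at most $2p\varepsilon b_{m-k-1}$. Summing over $0\le k<m$ gives
$$d_{TV}(W_m,N_m)\le2\varepsilon\min(t,\,p+2\sqrt t)\le5\varepsilon\min(t,\sqrt t).$$
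Finally, $d_{TV}(N_m,\mathrm{Poisson}(t))\le p\min(1,t)$ by [BH]. ∎

**Lemma 2.** *Let $\mu$ be α-mixing. The Poisson law holds at $x$ if $np_n\to0$ and*
$$\operatorname{cl}(x):=\lim_{\theta\downarrow0}\limsup_{n\to\infty}\mu_{A_n}(\tau_{A_n}\le\theta/p_n)=0 .$$

*Proof.* Take $g=n$ and $s=\lfloor\theta/(2p_n)\rfloor$. Then $\Delta\le\theta/p_n$ for large $n$, and $\alpha(n)/(sp_n)\to0$. So the errors in Lemma 1 and Theorem C vanish on letting $n\to\infty$ and then $\theta\to0$.

By Theorem C and stationarity, each increment of the counting process has the required Poisson limit under $\mu$. Given finitely many disjoint time intervals, delete the first $2n$ times from each. This changes the counts with probability $O(np_n)$. The new counts depend on blocks of coordinates separated by gaps of length at least $n$, so they are asymptotically independent. Lemma 1 transfers the limit to $\mu_{A_n}$. ∎

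*Proof of Corollary D.* Under φ-mixing, every word of length $j$ has probability at most $Ce^{-cj}$; see [HP, §2], where this is credited to Abadi. Let $r_n$ be the least $j\ge1$ with $A_n\cap T^{-j}A_n\neq\emptyset$. Non-periodicity gives $r_n\to\infty$.

Fix $k$ and take $n$ with $r_n>k$. A return at time $j<n+k$ prescribes a word of length $j-k$ on $[n+k,n+j)$. A visit at a time $j\ge n+k$ has probability $p_n$. All these events belong to $\mathcal F_{[n+k,\infty)}$, so
$$\mu_{A_n}(\tau_{A_n}\le\theta/p_n)\le\phi_L(k)+\theta+\sum_{j\ge r_n}Ce^{-c(j-k)}.$$
Time reversal gives the same bound with $\phi_R$. Hence $\operatorname{cl}(x)=0$, and Lemma 2 applies. ∎

Now let $\mu$ be α-mixing, hence ergodic. Choose a nonconstant binary function of $X_0$. The resulting binary process has positive entropy. Otherwise its present would be determined by its arbitrarily remote future, contradicting α-mixing.

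For an ergodic finite-valued process, both $-n^{-1}\log p_n$ and $n^{-1}\log\tau_{A_n(x)}(x)$ converge almost everywhere to the entropy. These are the Shannon–McMillan–Breiman and Ornstein–Weiss [OW] theorems. Applying them to the binary process gives $c>0$ such that, for almost every $x$ and all large $n$,
$$p_n\le e^{-cn},\qquad\tau_{A_n(x)}(x)\ge e^{cn}.\tag{4}$$
To prove Theorem A, it therefore suffices to show that $\operatorname{cl}=0$ almost everywhere.

## 3. A weighted covariance inequality

We use Grothendieck's theorem in the following form [Pi, §2]. If $\Phi$ is a bounded real bilinear form on $C(S)\times C(S')$, with $S,S'$ compact, then there are positive linear functionals $\Lambda,\Lambda'$ with $\Lambda(1)=\Lambda'(1)=1$ and
$$|\Phi(f,f')|\le2\|\Phi\|\,\Lambda(f^2)^{1/2}\Lambda'(f'^2)^{1/2}.$$

**Lemma 3.** *Fix $g$. There are nonnegative supermartingales $(U_m)_{m\ge0}$ and $(V_m)_{m\ge0}$, for the filtrations $\mathcal F_{[-m,0)}$ and $\mathcal F_{[g,g+m)}$ respectively, such that $U_0=V_0=1$ and*
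$$|\operatorname{Cov}(f,f')|\le8\alpha(g)\,\mathbb E[f^2U_m]^{1/2}\,\mathbb E[f'^2V_{m'}]^{1/2}$$
*for all bounded $\mathcal F_{[-m,0)}$-measurable $f$ and bounded $\mathcal F_{[g,g+m')}$-measurable $f'$.*

*Proof.* By the standard covariance inequality, covariance has norm at most $4\alpha(g)$ on $L^\infty(\mathcal F_{(-\infty,0)})\times L^\infty(\mathcal F_{[g,\infty)})$. These algebras are $C(S)$ spaces, so Grothendieck's theorem provides $\Lambda$ and $\Lambda'$.

On each cylinder $B$ with coordinates $[-m,0)$, put $U_m=\Lambda(1_B)/\mu(B)$, with value $0$ if $\mu(B)=0$. Positivity of $\Lambda$ makes this a supermartingale. Define $V_m$ likewise. If $f$ is supported on finitely many such cylinders, then $\Lambda(f^2)=\mathbb E[f^2U_m]$, and similarly for $f'$. The general case follows by dominated convergence. ∎

## 4. Proof of Theorem A, case 1

We bound the second moment of a restricted count of visits. Mixing lets us lengthen the time window (Lemma 4), and entropy lets us lengthen the word (Lemma 5). We then alternate the two steps.

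Let $h\in(0,\infty)$ be the entropy rate. Put $\gamma=h/1000$ and $M=8^5$. Fix one $g$ with $\alpha(g)\le1/(128M)$. With $U,V$ from Lemma 3, let
$$G=\{\sup_mU_m\le8,\ \sup_mV_m\le8\}.$$
The maximal inequality for nonnegative supermartingales gives $\mu(G)\ge3/4$.

### 4.1. A good set

Write $\mu(x_{[a,b)})$ for the probability of the indicated word, with value $1$ for the empty word. Put $\mu(x_{[a,b)}\mid x_{[b,r)})=\mu(x_{[a,r)})/\mu(x_{[b,r)})$.

For $K\ge\max(g,1)$, let $\Gamma_K$ be the set of $x$ whose finite subwords all have positive probability and which satisfy:

* **(G1)** $\ |\log\mu(x_{[0,\ell)}\mid x_{[\ell,r)})+h\ell|\le\gamma\ell$ whenever $K\le\ell\le r$.
* **(G2)** For every $s\ge K$, every interval of $s$ integers in $[0,3s)$ contains at least $s/2$ integers $c$ with $T^cx\in G$.

The sets $\Gamma_K$ increase to a set of full measure. For (G2), this follows from Birkhoff's theorem.

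For (G1), we follow Breiman's proof of the Shannon–McMillan–Breiman theorem. Put $I_m(x)=-\log\mu(x_0\mid x_{[1,m+1)})$. Since $H(X_0)<\infty$, we have $I_m\to I$ almost everywhere, $\mathbb EI=h$, and $\sup_mI_m\in L^1$ [Ch]. Thus $I_k^*=\sup_{m\ge k}|I_m-I|$ satisfies $\mathbb EI_k^*\to0$. Now
$$-\log\mu(x_{[0,\ell)}\mid x_{[\ell,r)})=\sum_{0\le i<\ell}I_{r-1-i}(T^ix).$$
For every $r\ge\ell$, this differs from $\sum_{0\le i<\ell}I(T^ix)$ by at most
$$\sum_{0\le i<\ell}I_k^*(T^ix)+\sum_{\ell-k\le i<\ell}I_0^*(T^ix).$$
Divide by $\ell$, apply Birkhoff's theorem, and let $k\to\infty$. This shows that almost every $x$ satisfies (G1) for some $K$.

### 4.2. Restricted counts

Fix $K$ and a cylinder $A=[w_0\dots w_{n-1}]$ with $n\ge K$ that meets $\Gamma_K$. Put $D=A\cap\Gamma_K$, $p=\mu(A)$ and $q_\ell=\mu(w_{[\ell,n)})$. By (G1),
$$|\log p+hn|\le\gamma n,\qquad|\log(p/q_\ell)+h\ell|\le\gamma\ell\quad(\ell=0\text{ or }K\le\ell\le n).\tag{5}$$

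Membership in $D$ depends on infinitely many coordinates, so we replace it by a local condition. For $0\le\ell<n$ and $b\ge i+n$, define
$$Y_\ell(i,b)(y)=1\{\text{some }z\in T^{-i}D\text{ agrees with }y\text{ on }[i+\ell,b)\}.$$
Call such a $z$ a *witness*. The variable $Y_\ell(i,b)$ is $\mathcal F_{[i+\ell,b)}$-measurable, nonincreasing in $b$, and nondecreasing in $\ell$. It vanishes unless $w_{[\ell,n)}$ occurs at position $i+\ell$, so its mean is at most $q_\ell$. Also, $Y_\ell(i+k,b+k)=Y_\ell(i,b)\circ T^k$.

For $s\ge n$, put
$$S_\ell(s)=\sum_{0\le i<s}Y_\ell(i,2s),\qquad R_\ell(s)=\frac{\|S_\ell(s)\|_2}{s\,q_\ell}.$$
The triangle inequality gives $R_\ell(s)\le q_\ell^{-1/2}$.

**Lemma 4.** *If $n\le s'\le s$ and $s',s$ are powers of $M$, then*
$$R_\ell(s)\le(s'/s)^{2/5}R_\ell(s')+2 .$$

*Proof.* Since $8/M=M^{-4/5}$, it suffices to prove and then iterate
$$R_\ell(Ms)^2\le\frac8MR_\ell(s)^2+2\qquad(s\ge n).\tag{6}$$
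Put $b=2Ms$ and $\sigma=\|S_\ell(s)\|_2$. Write $S_\ell(Ms)=\sum_{0\le k<M}Z_k$, where
$$Z_k=\sum_{ks\le i<(k+1)s}Y_\ell(i,b)\ \le\ S_\ell(s)\circ T^{ks}.$$
There are at most $7M$ pairs with $|k-k'|\le3$, and each satisfies $\mathbb EZ_kZ_{k'}\le\sigma^2$.

Suppose $k'\ge k+4$. For each integer $c\in[(k+2)s,(k+3)s)$, define
$$f_c=\sum_{ks\le i<(k+1)s}Y_\ell(i,(k+2)s)\,1\{U_{c-i-\ell}\circ T^c\le8\},\qquad f'_c=Z_{k'}\,1\{V_{b-c-g}\circ T^c\le8\}.$$
Since $g\le n\le s$, these are measurable for $\mathcal F_{[ks+\ell,c)}$ and $\mathcal F_{[c+g,b)}$ respectively. Each has mean at most $sq_\ell$ and $L^2$ norm at most $\sigma$.

Suppose that $Y_\ell(i,b)(y)=1$ for an index $i$ in the $k$th block, with witness $z$. By (G2) applied to $T^iz$, at least $s/2$ of our values of $c$ satisfy $T^cz\in G$. For these $c$, the two indicators above equal $1$ at $z$. They depend only on coordinates in $[i+\ell,b)$, so they also equal $1$ at $y$. Consequently,
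$$Z_kZ_{k'}\le\frac2s\sum_cf_cf'_c.\tag{7}$$

Clearly $\mathbb E[f_c'^2\,V_{b-c-g}\circ T^c]\le8\sigma^2$. For $f_c$, let $f^{(i)}$ be the part of its defining sum with indices at least $i$. Then
$$f_c^2=\sum_i\big((f^{(i)})^2-(f^{(i+1)})^2\big).$$
The $i$th term is nonnegative and $\mathcal F_{[i+\ell,c)}$-measurable, and it vanishes unless $U_{c-i-\ell}\circ T^c\le8$. Applying the supermartingale property term by term gives
$$\mathbb E[f_c^2\,U_{c-ks-\ell}\circ T^c]\le8\,\mathbb Ef_c^2\le8\sigma^2 .$$

Lemma 3 now yields $\mathbb Ef_cf'_c\le(sq_\ell)^2+64\alpha(g)\sigma^2$. By (7) and the choice of $g$,
$$\mathbb EZ_kZ_{k'}\le2(sq_\ell)^2+\sigma^2/M.$$
Summing over all pairs gives $\mathbb ES_\ell(Ms)^2\le8M\sigma^2+2(Msq_\ell)^2$, which is (6). ∎

**Lemma 5.** *Let $K\le L<n$, and let $\ell=0$ or $K\le\ell<L$. Put $\rho=e^{-h(L-\ell)+2\gamma L}$. For $s\ge n$,*
$$R_\ell(s)\le\sqrt{\frac{2L}{sq_\ell}}+e^{4\gamma L}R_L(s).$$
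*If $\ell=0$ and $A\cap T^{-j}A=\emptyset$ for $0<j<L$, the numerator $2L$ can be replaced by $1+2L\rho$.*

*Proof.* For $0\le i<s$, put $\pi_i=\mathbb E[Y_\ell(i,2s)\mid\mathcal F_{[i+L,2s)}]$. This vanishes where $Y_L(i,2s)=0$.

On an atom where $Y_L(i,2s)=1$, take a witness $z$, and put $x=T^iz\in D$ and $r=2s-i$. The event $Y_\ell(i,2s)=1$ requires the word $w_{[\ell,L)}=x_{[\ell,L)}$ at position $i+\ell$. So (G1) gives
$$\pi_i\le\mu(x_{[\ell,L)}\mid x_{[L,r)})=\frac{\mu(x_{[0,L)}\mid x_{[L,r)})}{\mu(x_{[0,\ell)}\mid x_{[\ell,r)})}\le\rho .$$
Hence $0\le\sum_i\pi_i\le\rho S_L(s)$.

Put $\xi_i=Y_\ell(i,2s)-\pi_i$. Then $\mathbb E\xi_i^2\le q_\ell$. If $j\ge i+L$, then $\xi_j$ is $\mathcal F_{[i+L,2s)}$-measurable, so $\mathbb E\xi_i\xi_j=0$. Therefore
$$\|S_\ell(s)\|_2\le\Big\|\sum_i\xi_i\Big\|_2+\rho\|S_L(s)\|_2\le\sqrt{2Lsq_\ell}+\rho\|S_L(s)\|_2 .$$
Divide by $sq_\ell$, and note that $\rho q_L/q_\ell\le e^{4\gamma L}$ by (5).

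Under the additional hypothesis, $Y_0(i,2s)Y_0(j,2s)=0$ for $0<|i-j|<L$. For these pairs, $\mathbb E\xi_i\xi_j\le\mathbb E\pi_i\pi_j\le\rho p$. Thus $\|\sum_i\xi_i\|_2^2\le(1+2L\rho)sp$. ∎

### 4.3. Alternating the two estimates

Let $s_\ell$ be the least power of $M$ that is at least $e^{-h\ell}/p$.

**Lemma 6.** *There is $\ell_0\ge K$, depending only on $h$ and $K$, such that $s_\ell\ge n$ and*
$$R_\ell(s_\ell)\le e^{h\ell/3}\qquad\text{whenever }\ell_0\le\ell\le n/2 .$$

*Proof.* By (5), for $\ell_0$ large,
$$s_\ell\ge e^{(h/2-\gamma)n}\ge n,\qquad e^{-h\ell}\le s_\ell p\le Me^{-h\ell},\qquad s_\ell q_\ell\ge e^{-\gamma\ell}.$$
We use downward induction on $\ell$.

If $n/4<\ell\le n/2$, then (5) gives $q_\ell\ge e^{-3h\ell-5\gamma\ell}$. Apply Lemma 4 with $s'$ the least power of $M$ that is at least $n$:
$$R_\ell(s_\ell)\le(Mn/s_\ell)^{2/5}q_\ell^{-1/2}+2\le(4M\ell e^{\gamma\ell})^{2/5}q_\ell^{-1/10}+2\le(4M\ell)^{2/5}e^{(3h/10+\gamma)\ell}+2 .$$

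If $\ell\le n/4$, apply Lemma 5 with $L=2\ell$. Then use Lemma 4 to pass from $s_{2\ell}$ to $s_\ell$, and apply the induction hypothesis:
$$R_\ell(s_\ell)\le\sqrt{4\ell e^{\gamma\ell}}+e^{8\gamma\ell}\Big((Me^{-h\ell})^{2/5}e^{2h\ell/3}+2\Big).$$

The exponential rates of these two bounds are $3h/10+\gamma$ and $4h/15+8\gamma$. Both are less than $h/3$. So both bounds are at most $e^{h\ell/3}$ once $\ell_0$ is large. ∎

### 4.4. Conclusion

Fix $L\ge\ell_0$. Suppose $n\ge2L$ and $A\cap T^{-j}A=\emptyset$ for $0<j<L$. Put $s=s_L$. The second part of Lemma 5 and Lemma 6 give
$$\frac{\|S_0(s)\|_2}{\sqrt{sp}}\le\kappa_L:=\sqrt{1+2Le^{-(h-2\gamma)L}}+\sqrt M\,e^{(4\gamma-h/6)L}.$$
Note that $\kappa_L\to1$ as $L\to\infty$.

If $S_0(s)>0$, there is a visit in $[0,s)$. Also $\mathbb ES_0(s)\ge s\mu(D)$. By Cauchy–Schwarz,
$$\mu(\tau_A\le s)\ge\frac{(\mathbb ES_0(s))^2}{\mathbb ES_0(s)^2}\ge sp\,\frac{\mu_A(\Gamma_K)^2}{\kappa_L^2}.$$
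Since $s$ is even, (3) gives $\mu(\tau_A\le s)\le sp\,\big(1-\frac12\mu_A(\tau_A\le s/2)\big)$. Hence
$$\mu_A\Big(\tau_A\le\frac{e^{-hL}}{2p}\Big)\le2\Big(1-\frac{\mu_A(\Gamma_K)^2}{\kappa_L^2}\Big).\tag{8}$$
This inequality is trivial if $A$ does not meet $\Gamma_K$.

By (4), the sequence $(x_i)_{i\ge0}$ is almost surely not periodic. So, for each $L$, (8) applies to $A_n(x)$ for all large $n$. Let $n\to\infty$, using martingale convergence, and then let $L\to\infty$. We obtain
$$\operatorname{cl}(x)\le2\big(1-\mu(\Gamma_K\mid\mathcal F_{[0,\infty)})(x)^2\big)\quad\text{almost everywhere.}$$
As $K\to\infty$, the right side tends to zero almost everywhere. This proves case 1. ∎

## 5. Proof of Theorem A, cases 2 and 3

We claim that there are numbers $\eta_N\to0$ with the following property. For every $\theta>0$ and every disjoint family $\mathcal B$ of cylinders $A=[w_0\dots w_{|A|-1}]$ of positive measure and lengths $|A|\ge N$,
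$$\sum_{A\in\mathcal B}\mu\big(A\cap\{\tau_A\le\theta/\mu(A)\}\big)\le3\theta+\eta_N.\tag{9}$$

Assume the claim and fix $\delta>0$. For each $x$, select the first cylinder $A_n(x)$ with $n\ge N$ and $\mu_{A_n}(\tau_{A_n}\le\theta/p_n)>\delta$, if there is one. The selected cylinders are disjoint and cover $\{\operatorname{cl}>\delta\}$. So $\delta\,\mu(\operatorname{cl}>\delta)\le3\theta+\eta_N$ for all $\theta$ and $N$. Hence $\operatorname{cl}=0$ almost everywhere.

It remains to prove (9). Returns with $\tau_A\le8|A|$ contribute at most
$$\mu\{x:\tau_{A_n(x)}(x)\le8n\text{ for some }n\ge N\},$$
which tends to zero by (4). We now bound the returns with $8|A|<\tau_A\le\theta/\mu(A)$.

**Case 2.** Such a return lies in $(4s,8s]$ for a power of two $s$ with $s>|A|$ and $s\mu(A)<\theta/4$. Fix $s$, and consider the cylinders of $\mathcal B$ satisfying these two inequalities.

Let $B_A\in\mathcal F_{[-2s,0)}$ be the event of a visit to $A$ in $(-2s,-s]$. Let $C_A\in\mathcal F_{[s,8s)}$ be the event of a visit in $(2s,7s]$. The sets $T^i(A\cap\{4s<\tau_A\le8s\})$, $s\le i<2s$, are disjoint subsets of $B_A\cap C_A$. Thus
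$$s\,\mu(A\cap\{4s<\tau_A\le8s\})\le5s^2\mu(A)^2+\operatorname{Cov}(1_{B_A},1_{C_A}).$$

Disjointness of $\mathcal B$ gives $\sum_A1_{B_A}\le s$ and $\sum_A1_{C_A}\le5s$. By Lemma 3 with $g=s$ and Cauchy–Schwarz,
$$\sum_A|\operatorname{Cov}(1_{B_A},1_{C_A})|\le8\alpha(s)\,\mathbb E\Big[U_{2s}\sum_A1_{B_A}\Big]^{1/2}\mathbb E\Big[V_{7s}\sum_A1_{C_A}\Big]^{1/2}\le18s\,\alpha(s).$$

Divide by $s$ and sum over $s$. For each $A$, the admissible values of $s\mu(A)$ sum to at most $\theta/2$. The total is therefore at most $3\theta+18\sum_{2^k>N}\alpha(2^k)$. The last sum tends to zero as $N\to\infty$, because $\sum\alpha(k)/k<\infty$ and α is nonincreasing.

**Case 3.** Let $C_A$ now be the event of a visit at some time $-j$ with $8|A|<j\le\theta/\mu(A)$. Then $C_A\in\mathcal F_{(-\infty,-N)}$ and $\mu(C_A)\le\theta$. By time reversal of the return-time law, the contribution is at most $\sum_A\mu(C_A\cap A)$. The rectangles $C_A\times A$ are disjoint, so this sum is at most $\theta+\beta(N)$.

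This proves (9) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We first build a mixing process of real-valued labels in which every label recurs. We then discretize the labels with very uneven precision.

### 6.1. A renewal estimate

Put $b(k)=c\,a(k)$, where $0<c\le1/16$ will be chosen below. Constants $C$ may depend on $a$, but not on $c$. Let $\zeta$ be a positive integer variable with
$$F(k):=P(\zeta>k)=\prod_{j=1}^k\big(1-b(j)/j\big).$$
It is finite almost surely because $\sum a(k)/k=\infty$. Slow variation of $a$ and the bound $b\le1/16$ give, for $1\le k\le r$,
$$b(k)\le Cb(r)(r/k)^{1/8},\qquad F(k-1)\le CF(r)(r/k)^{1/8}.$$

Consider a renewal process started at $0$, with gaps distributed as $\zeta$, and let $1\le d\le r$. If it has a point in $[d,r]$, the gaps preceding the first gap larger than $r$ have sum at least $d$. Their cube roots then have sum at least $d^{1/3}$. By Markov's inequality,
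$$P(\text{a renewal in }[d,r])\le d^{-1/3}\sum_{k\le r}k^{1/3}\,\frac{b(k)}k\,\frac{F(k-1)}{F(r)}\le Cb(r)(r/d)^{1/3}.\tag{10}$$

Let $\nu$ be the stationary σ-finite renewal measure on sets $\mathcal R\subset\mathbb Z$. It gives mass $P(\zeta=j+y)$ to the event that the last nonpositive point is $-j$ and the first positive point is $y$. The other gaps are independent copies of $\zeta$. This measure is invariant under translations and reflections, and $\nu(0\in\mathcal R)=1$.

**Lemma 7.** *Let $g\ge1$. If $f,f'\in L^2(\nu)$ depend only on $\mathcal R\cap(-\infty,0]$ and $\mathcal R\cap[g,\infty)$ respectively, then*
$$\Big|\int ff'\,d\nu\Big|\le Cb(g)\|f\|_2\|f'\|_2 .$$

*Proof.* Let $-J$ be the last nonpositive point and $g+J'$ the first point in $[g,\infty)$. Given $(J,J')$, the two parts of $\mathcal R$ are independent, with laws depending only on $J$ and $J'$ respectively. By taking conditional expectations, we may assume $f=f(J)$ and $f'=f'(J')$.

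Put $\omega(j)=(j+g)^{-1/2}$. We claim that
$$\mathbb E_\nu[\omega(J')\mid J=j]\le Cb(g)\,\omega(j).\tag{11}$$
Given $J=j$, the first positive point $Q$ satisfies $P(Q=y)\le b(j+y)/(j+y)$. The values $y\ge g$ contribute at most
$$b(g)\sum_{y\ge g}\frac{y^{-1/2}}{j+y}\le Cb(g)\,\omega(j).$$

For $y<g$, apply (10) with $d=g-y$ and $r=2^{i+1}g$:
$$\mathbb E[\omega(J')\mid Q=y]\le\sum_{i\ge0}(2^ig)^{-1/2}\,Cb(g)\Big(\frac{2^{i+1}g}{g-y}\Big)^{1/3}\le\frac{Cb(g)}{\sqrt g}\Big(\frac g{g-y}\Big)^{1/3}.$$
We have $P(Q\le g/2)\le2g/(j+g)$, and $P(Q=y)\le2/(j+g)$ for $y>g/2$. So the values $y<g$ contribute at most $Cb(g)\sqrt g/(j+g)\le Cb(g)\omega(j)$. This proves (11).

By reflection, (11) also holds with $J$ and $J'$ exchanged. The lemma follows from
$$\Big|\int ff'\,d\nu\Big|^2\le\int f^2\,\frac{\omega(J')}{\omega(J)}\,d\nu\ \int f'^2\,\frac{\omega(J)}{\omega(J')}\,d\nu .\qquad∎$$

Fix $c$ so small that the factor $Cb(g)$ in Lemma 7 is at most $a(g)$ for all $g$.

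### 6.2. A mixing process of labels

Let $\Pi$ be a Poisson process of pairs $(\mathcal R,u)$ with intensity $\nu\otimes\mathrm{Leb}_{[0,1)}$. Put
$$\Xi_i=\{u:(\mathcal R,u)\in\Pi,\ i\in\mathcal R\}.$$
This is a stationary sequence of finite sets, each of Poisson size with mean one.

The Fock space identity [LP, Chapter 18] states that square-integrable functionals of $\Pi$ satisfy
$$\operatorname{Cov}(\Phi,\Phi')=\sum_{k\ge1}\frac1{k!}\langle\Phi_k,\Phi'_k\rangle .$$
Here $\Phi_k$ is the expected $k$-fold difference of $\Phi$ under the addition of $k$ points. The inner product is taken with respect to the $k$th power of the intensity.

Suppose $\Phi$ depends only on $(\Xi_i)_{i\le0}$ and $\Phi'$ only on $(\Xi_i)_{i\ge g}$. In each argument, $\Phi_k$ then depends only on $(\mathcal R\cap(-\infty,0],u)$, and $\Phi'_k$ only on $(\mathcal R\cap[g,\infty),u)$. Lemma 7, integrated over $u$, bounds the norm of the product of the two corresponding orthogonal projections by $a(g)$. Taking tensor powers gives
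$$|\langle\Phi_k,\Phi'_k\rangle|\le a(g)^k\|\Phi_k\|\,\|\Phi_k'\|.$$
Hence $|\operatorname{Cov}(\Phi,\Phi')|\le a(g)\sqrt{\operatorname{Var}\Phi\,\operatorname{Var}\Phi'}$. In particular, the α-coefficients of $\Xi$ are at most $a$.

### 6.3. Discretization

Let $(L_i)$ be i.i.d. *levels*, independent of $\Pi$, with $P(L_i\ge k)=1/k$ for integers $k\ge1$. Call a site $i$ *simple* if $\Xi_i$ is a singleton $\{u_i\}$. For positive integers $N_k$ chosen below, put
$$X_i=\begin{cases}(L_i,\lfloor N_{L_i}u_i\rfloor)&\text{if }i\text{ is simple},\\ *&\text{otherwise.}\end{cases}$$
This process is stationary and has a countable alphabet. Conditioning on the independent levels shows that its α-coefficients are at most $a$. Let $\mu$ be its law.

Call a simple site *$k$-high* if its level is at least $k$. Define $X^{(k)}$ like $X$, except that it records $(L_i,u_i)$ at $k$-high sites. Its definition involves only $N_1,\dots,N_{k-1}$, and $X$ is a coordinatewise function of it. Let $\sigma_k<\sigma'_k$ be the first two nonnegative $k$-high sites. They exist by ergodicity.

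**Lemma 8.** *Almost surely, the word $X^{(k)}_{[0,\sigma'_k)}$ occurs again in $X^{(k)}$ at a positive shift.*

*Proof.* Fix $0\le i<n$. It suffices to prove that $X^{(k)}_{[0,n)}$ recurs almost surely on the event that $i$ is the only $k$-high site in $[0,n)$.

By the Mecke formula [LP, Chapter 4], we may work with an independent copy of $\Pi$ together with one added point $(\mathcal R,u)$. Here $u$ is uniform, and $\mathcal R=\{t_j:j\in\mathbb Z\}$ is a two-sided renewal set with $t_0=i$.

For fixed $u$, the words $X^{(k)}_{[t_j-i,\,t_j-i+n)}$ form a stationary sequence in $j$. Indeed, the gaps are i.i.d., and the rest of the system is stationary and independent of them. The words in which $t_j$ is the only $k$-high site belong to a countable set, because the only real label they record is $u$. By Poincaré recurrence, such a word occurring at $j=0$ almost surely occurs again at some $j>0$. ∎

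Let $\rho_k$ be the least shift in Lemma 8. Its law involves only $N_1,\dots,N_{k-1}$. We can therefore choose the $N_k$ recursively so that
$$P(k\rho_k>N_k)\le2^{-k}.$$
Also, $P(L_{\sigma_k}=L_{\sigma_k'}=k)=(k+1)^{-2}$. By Borel–Cantelli, almost surely neither event occurs for large $k$.

Let $k=k(n)$ be the largest level of a simple site in $[0,n)$. Then $k(n)\to\infty$. For large $n$ this level is attained only once, so $n\le\sigma'_k$. It follows that
$$\tau_{A_n(X)}(X)\le\rho_k\le N_k/k .$$
The word $X_{[0,n)}$ contains a symbol of level $k$, and every such symbol has probability at most $1/N_k$. Thus $\mu(A_n(X))\le1/N_k$. We conclude that
$$p_n\,\tau_{A_n(x)}(x)\to0\quad\text{for almost every }x.\tag{12}$$

Fix $\theta>0$. Let $E_N\in\mathcal F_{[0,\infty)}$ be the event that the product in (12) exceeds $\theta$ for some $n\ge N$. These events decrease to a null set. For $n\ge N$,
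$$\mu_{A_n}(\tau_{A_n}>\theta/p_n)\le\mu_{A_n}(E_N),$$
and the right side tends to $1_{E_N}(x)$ almost everywhere. So the left side tends to zero almost everywhere. Finally, (3) gives
$$\mu(\tau_{A_n}\le t/p_n)\le\theta+p_n+t\,\mu_{A_n}(\tau_{A_n}>\theta/p_n).$$
Let $n\to\infty$, and then let $\theta\to0$ through rational values. This proves Theorem B. ∎
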